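\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}

\begin{document}

\title{The Value of Sequential Non-Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much a sender can obtain by sending many signals to a receiver who distorts Bayesian posteriors. \citet{AD} showed that sequential persuasion beats one-shot persuasion in several classic environments, but its value was unknown even in their simplest examples. For a conservative Bayesian receiver we find the exact value of every two-state, two-action problem with transparent motives, and of their linear example. With more states the sender can attain the first-best, and we determine the limit value of general environments as the bias becomes strong. For continuous biases, we also replace the learning hypothesis of their two-action theorem by a condition that is necessary.

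\vspace{4mm}
\noindent Keywords: Bayesian persuasion, conservative updating, dynamic information design.
\end{abstract}

\section{Introduction}

In the persuasion model of \citet{KG} a single experiment is all the sender needs. This is no longer so when the receiver departs from Bayes rule. \citet{AD}, henceforth AD, consider a receiver who distorts every posterior as in \citet{dCZ} and never rules out a state. Their first main result assumes that the receiver eventually learns any posterior that is presented repeatedly. It says that a sequence of experiments does strictly better than a single one in every two-action environment if and only if the distortion is `weakly Bayes plausible'.

That result gives the sign of the gain but not its size. The leading bias in AD is conservative Bayesianism, which puts weight $\alpha$ on the prior and weight $1-\alpha$ on the Bayesian posterior. Even for this bias, they can only place the value of their Prosecutor-Judge example between $1/3$ and $0.625$, and the value of their linear example between $0.635$ and $0.75$. They point to finding the optimum as a difficult question. In this paper we answer it for both examples, and we show that the picture changes sharply once there are more than two states.

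We begin with a refinement of their theorem. Proposition \ref{prop-gain} replaces eventual learning by a weaker property, `accessibility', and shows that for continuous biases this property is also necessary. The remaining results concern a conservative Bayesian.

Our main result, Proposition \ref{prop-value}, gives the exact value of every two-action environment with two states. If the favorable state has prior $y_0$ and the receiver's threshold is $t$, the highest probability of persuasion is
$$y_0+(1-y_0)\frac{h_\alpha(y_0)}{h_\alpha(t)},$$
where $h_\alpha$ is an explicit power series. In AD's example this is about $0.408$. The value is approached by repeating a test that only rarely detects the unfavorable state. The same test solves the two-state linear problem whenever $y_0\le 1/2$ (Proposition \ref{prop-linear}), and the value of AD's linear example is $1-\frac12\ln 2\approx0.653$.

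With two states, the prosecutor does worse against a conservative judge than against a Bayesian one. With more states the comparison can be reversed. Proposition \ref{prop-first-best} shows that persuasion succeeds with probability one whenever no single unfavorable state carries much weight. For arbitrary preferences and any number of states, Proposition \ref{prop-limit} finds the limit of the value as $\alpha\to1$. In that limit the only constraint on the sender is that the receiver's probability of the true state cannot fall. Proposition \ref{prop-coins} shows that, for any fixed $\alpha$, payoff-irrelevant uncertainty removes even this constraint.

To see why the number of states matters, note that the receiver keeps assigning weight to states that the sender has ruled out. The behavior of later experiments in those states is costless to the sender, yet it determines how the receiver reads each signal. With two states, the receiver's belief can only move toward the truth or away from it. With more states, weight can also be moved from one false state to another.

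\subsection{Related literature}

The model and both leading examples are from AD, and the proof of Proposition \ref{prop-gain} follows their argument. They also observe that the receiver's belief in the false state is a supermartingale. Our Lemma \ref{lemma-super} is the sharp form of that observation. \citet{Kob} and \citet[Section 4.2.3]{YY} characterize the updating rules for which timing never matters, using the divisibility property of \citet{Cripps}. \citet{Kob} also treats the Prosecutor-Judge example under Grether's rule. To our knowledge, the value of unrestricted sequential persuasion of a conservative Bayesian has not been computed before.

Conservative updating is studied by \citet{Epstein} and \citet{ENS}, and \citet{Pan} consider a sender who learns the parameter $\alpha$ over repeated one-shot problems. \citet{LMR} prove a full manipulation result for a receiver who neglects correlation. Proposition \ref{prop-coins} is a counterpart for a different bias. \citet{AC} show that differences in priors are especially useful to a sender when there are at least three states. Here the sender creates the disagreement.

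Poisson signals are known to be optimal in other dynamic problems \citep{Zhong,CKM}, where the reason is a cost of time or information. Our upper bounds use the supermartingale method of \citet{Ville} and \citet{DS}, and the proof of Proposition \ref{prop-first-best} uses a rounding step in the style of \citet{BF}.

\section{The model}

\subsection{Environment}

There is a finite set $\Omega$ of at least two states. We write $\Delta(\Omega)$ for the set of beliefs, $\Delta^o(\Omega)$ for those with full support, and $\delta_\omega$ for the point mass at $\omega$. A sender S and a receiver R share a prior $\mu_0\in\Delta^o(\Omega)$. Their utilities are $v(\omega,a)$ and $u(\omega,a)$, respectively. At belief $\nu$ the receiver takes an optimal action $\hat a(\nu)$, with ties broken in favor of S.

\subsection{Biased updating}

A bias is a map $D:\Delta^o(\Omega)\times\Delta(\Omega)\to\Delta(\Omega)$. If R holds $\nu$ and Bayes rule prescribes $\nu'$, then R moves to $D(\nu,\nu')$. We use three properties from AD.

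\begin{definition}
The bias $D$ is \textbf{interior} if all its values have full support. It satisfies \textbf{eventual learning} if the iterates of $D(\cdot,\nu')$ converge to $\nu'$, for every $\nu'$ and every starting belief. It is \textbf{weakly Bayes plausible} if $\nu\in Conv\{\nu'_1,\ldots,\nu'_K\}$ always implies $\nu\in Conv\{D(\nu,\nu_1'),\ldots,D(\nu,\nu_K')\}$.
\end{definition}

All biases below are interior. A \emph{conservative Bayesian} has the bias
$$D_\alpha(\nu,\nu')=\alpha\nu+\kappa\nu',\qquad \alpha\in(0,1),\quad \kappa:=1-\alpha,$$
which has all three properties.

\subsection{Sequential persuasion}

A \emph{strategy} is a finite tree. After each history of signals, S either stops or runs an experiment with finitely many signals. After each signal R applies Bayes rule to their current belief and then applies $D$. When S stops, R acts.

An experiment at belief $\nu$ can be described by its Bayesian posteriors $\nu'_j$ and the probabilities $\pi_j$ that R assigns to them. These are arbitrary subject to $\sum_j\pi_j\nu_j'=\nu$. The true probability of signal $j$ in state $\omega$ is
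\begin{equation}\label{eq-true}
\pi_j\,\nu_j'(\omega)/\nu(\omega).
\end{equation}
We write $\PP_\omega$ and $\EE_\omega$ for probability and expectation in state $\omega$. If $\nu_T$ is R's final belief, the payoff of S is $\sum_\omega\mu_0(\omega)\EE_\omega[v(\omega,\hat a(\nu_T))]$.

The \emph{value} $W_D$ is the supremum of this payoff over all strategies, and $W_\alpha$ is the value when $D=D_\alpha$. Let $V_D$ be the best payoff from one experiment, which as in AD we assume is attained. We say that \emph{S gains from sequential persuasion} if $W_D>V_D$.

\section{Two actions}

\begin{definition}
In a \textbf{2-action environment} the actions are $a$ and $a'$, and S gets $1$ from $a$ and $0$ from $a'$ in every state. R chooses $a'$ at the prior and chooses $a$ at some full-support belief.
\end{definition}

Let $d(\omega)=u(\omega,a)-u(\omega,a')$, so that R chooses $a$ exactly when $d\cdot\nu\ge0$. The vector $d$ has both a positive and a negative entry. States with $d(\omega)<0$ are called \emph{unfavorable}.

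\subsection{When the sender gains}

\begin{definition}
The bias $D$ is \textbf{accessible} if for every $\nu_0\in\Delta^o(\Omega)$, $\omega\in\Omega$ and $\epsilon>0$ there are $n\ge 0$ and $\nu_1',\ldots,\nu_n'\in\Delta^o(\Omega)$ such that the beliefs $\nu_i=D(\nu_{i-1},\nu_i')$ satisfy $\nu_n(\omega)>1-\epsilon$.
\end{definition}

Eventual learning implies accessibility, but not conversely. For instance, take $D(\nu,\nu')=\nu+\lambda(\nu'-\nu)$ with $\lambda=\max\{0,\frac12-\min_\omega\nu'(\omega)/\nu(\omega)\}$. This receiver ignores any signal that does not at least halve the probability of some state, so eventual learning fails. The bias is nevertheless continuous, interior, accessible and weakly Bayes plausible.

\begin{proposition}\label{prop-gain}
Suppose that $D$ is interior.\\
(i) If $D$ is accessible, then in a 2-action environment every strategy with payoff below $1$ can be strictly improved by sending more signals.\\
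(ii) If $D$ is accessible, then S gains from sequential persuasion in every 2-action environment if and only if $D$ is weakly Bayes plausible.\\
(iii) If $D$ is continuous, then S gains from sequential persuasion in every 2-action environment if and only if $D$ is both weakly Bayes plausible and accessible.
\end{proposition}

Part (ii) contains Proposition 1 of AD. From now on R is a conservative Bayesian.

\subsection{How much the sender gains}

\begin{example}\label{ex-judge}
The defendant is guilty with probability $1/4$, the judge convicts at beliefs of at least $1/2$, and $\alpha=1/2$. One experiment yields conviction with probability $1/3$. Suppose instead that the prosecutor repeats the following \emph{bad-news test}: it exonerates an innocent defendant with a small probability $\epsilon$, and is silent otherwise. Silence raises the judge's belief slightly. An exoneration only multiplies the belief by $\alpha$, so the prosecutor keeps testing. A guilty defendant is eventually convicted for sure. We show below that, as $\epsilon\to0$, an innocent one is convicted with probability about $0.211$, and that no strategy does better. The value is about $0.408$.\hfill\qed
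\end{example}

To state the result, define
\begin{equation}\label{eq-h}
h_\alpha(y)=\sum_{n\ge1}c_ny^n,\qquad c_1=1,\quad c_n=\frac{c_{n-1}}{\rho_n},\quad \rho_n=\frac1{n-1}\sum_{j=1}^{n-1}(1-\alpha^j).
\end{equation}
The numbers $\rho_n$ increase strictly from $\rho_2=\kappa$ to $1$, so the series converges on $[0,1)$.

\begin{proposition}\label{prop-value}
Consider a 2-action environment in which R chooses $a$ if and only if $1-\nu(\omega_0)\ge t$, for some state $\omega_0$ and threshold $t$. This includes every 2-action environment with two states. Let $y_0=1-\mu_0(\omega_0)$. Then
$$W_\alpha=y_0+(1-y_0)\frac{h_\alpha(y_0)}{h_\alpha(t)}.$$
The value is approached by repeated bad-news tests, and no strategy attains it.
\end{proposition}

In Example \ref{ex-judge} we have $h_{1/2}(1/4)\approx0.4509$ and $h_{1/2}(1/2)\approx2.1405$. Setting $\alpha=0$ in (\ref{eq-h}) gives $y/(1-y)$, and the formula becomes the Bayesian value $y_0/t$. For $\alpha>0$ the coefficients $c_n$ increase strictly, so $h_\alpha(y)(1-y)/y$ is strictly increasing and $W_\alpha<y_0/t$. Thus sequential persuasion recovers only part of what the bias costs the sender.

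\subsection{Certain persuasion}

Proposition \ref{prop-value} allows any number of favorable states, provided they all have the same $d(\omega)$. Dividing the unfavorable state has a very different effect.

\begin{example}\label{ex-sixteen}
In Example \ref{ex-judge}, suppose that there are 16 equally likely ways of being innocent, each with prior $3/64$. The prosecutor runs four binary experiments. Each one divides the innocent states that are still possible into two halves and reports which half contains the state. In all other states it reports a fair coin.

Each round leaves the judge's probability of guilt at $1/4$ and multiplies the probability of each surviving innocent state by $3/2$. After four rounds one innocent state survives, and the judge gives it probability $243/1024<1/4$. The prosecutor now presents evidence against the other 15 innocent states, which is riskless because they cannot occur. The judge convicts with probability one.\hfill\qed
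\end{example}

For a general 2-action environment, let
$$U^+=\sum_{d(\omega)>0}\mu_0(\omega)d(\omega),\qquad U^-=\sum_{d(\omega)<0}\mu_0(\omega)|d(\omega)|,\qquad M=\max_{d(\omega)<0}\mu_0(\omega)|d(\omega)|.$$
A Bayesian receiver cannot be persuaded with probability one, because $U^+<U^-$.

\begin{proposition}\label{prop-first-best}
Fix a 2-action environment and let $\gamma=\log_2\frac{2}{2-\alpha}\in(0,1)$.\\
(i) If $U^+<M$, then no strategy induces $a$ with probability one.\\
(ii) If $U^+>M$, then some strategy does so whenever $\alpha$ is close enough to $1$.\\
(iii) For every $\alpha$, some strategy does so if $U^+\ge10\,M^{\gamma}(U^-)^{1-\gamma}$.
\end{proposition}

\section{Linear preferences}

We next solve the two-state case of AD's linear environments.

\begin{definition}
In the \textbf{binary linear environment} the states are $0$ and $1$, R's action equals their belief $y$ in state $1$, and the payoff of S equals this action.
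\end{definition}

Every one-shot experiment gives S the prior $y_0$. Suppose instead that S repeats the bad-news test for state $0$, and this time stops at the first bad signal. In state $1$ the belief tends to $1$. In state $0$, as $\epsilon\to0$, the expected final belief tends to $g_\alpha(y_0)$, where
$$g_\alpha(y)=\alpha\int_0^1\frac{y}{y+(1-y)s^{\kappa}}\,ds.$$

\begin{proposition}\label{prop-linear}
In the binary linear environment, for every $\alpha\in(0,1)$ and every prior $y_0\le1/2$,
$$W_\alpha=y_0+(1-y_0)g_\alpha(y_0).$$
In particular, $W_\alpha=1-\frac12\ln2$ when $\alpha=y_0=1/2$.
\end{proposition}

The upper bound is harder here than in Proposition \ref{prop-value}. The sender's incentive to continue depends on the sender's own belief, so the proof must track both beliefs. Some restriction on the prior is needed, as we show in Subsection \ref{subsec-open}.

\section{General preferences}

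Now consider any environment in which $v(\omega,\hat a(\nu))$ is bounded. For $s\in(0,1)$ let
$$\phi_\omega(s)=\sup\{v(\omega,\hat a(\nu)):\ \nu\in\Delta^o(\Omega),\ \nu(\omega)>s\}.$$
This is the best payoff in state $\omega$ if S can dictate R's belief, provided that the true state receives probability above $s$.

\begin{proposition}\label{prop-limit}
Suppose that $\phi_\omega$ is continuous at $\mu_0(\omega)$ for every $\omega$. Then
$$\lim_{\alpha\to1}W_\alpha=\sum_\omega\mu_0(\omega)\,\phi_\omega(\mu_0(\omega)).$$
\end{proposition}

Since $\phi_\omega$ is monotone, the hypothesis holds for almost every prior. It holds for every prior if $v(\omega,\hat a(\cdot))$ is continuous, as in AD's linear and Crawford-Sobel environments. In that case the one-shot payoff tends to the no-information payoff as $\alpha\to 1$, so in the limit all of the benefit of persuasion comes from sequencing.

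In a 2-action environment, the limit is the prior probability of the states for which $\mu_0(\omega)d(\omega)+(1-\mu_0(\omega))\max d>0$, as long as none of these expressions is zero. In the binary linear environment with a uniform prior the limit is $0.75$, so AD's upper bound is tight as $\alpha\to1$.

The constraint on the true state is weak when each state has a small prior. Our last result shows that in this case $\alpha$ need not be close to $1$.

\begin{proposition}\label{prop-coins}
Fix $\alpha$, a prior $\mu_0$, and a belief $\nu^\omega\in\Delta^o(\Omega)$ for each $\omega$. Enlarge the state space to $\Omega\times\{0,1\}^m$ by adding $m$ independent fair coins. If $m$ is large enough, there is a strategy under which, for every $\omega$, R's final belief about $\Omega$ equals $\nu^\omega$ with probability one when the state is $\omega$.
\end{proposition}

\section{Discussion}

\subsection{The first-best and correlation neglect}

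AD argue that the sender typically falls short of the first-best, and they contrast this with the full manipulation obtained by \citet{LMR}. Their argument concerns two states, where Propositions \ref{prop-value} and \ref{prop-linear} confirm and sharpen it. Propositions \ref{prop-first-best} and \ref{prop-coins} show that it does not extend to rich state spaces.

As a result, merging payoff-equivalent states, which is harmless with a Bayesian receiver, is a substantive assumption here. The same Prosecutor-Judge problem has a value of about $0.408$ or of $1$, depending on how finely the judge describes innocence.

\subsection{What remains open}\label{subsec-open}

We do not have a formula for $W_\alpha$ at a fixed $\alpha$ in all 2-action environments with three or more states, and there is a gap between parts (i) and (iii) of Proposition \ref{prop-first-best}. We have also not computed the value for other biases.

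The binary linear environment remains open for $y_0>1/2$, and the formula of Proposition \ref{prop-linear} fails when $y_0$ is close to $1$. Since $g_\alpha\le\alpha$, that formula falls short of $1$ by at least $\kappa(1-y_0)$. Suppose instead that S runs up to $N$ tests, each of which detects state $1$ with probability $1/2$, and drives the belief toward $1$ after a detection. Each silent test multiplies $1-y$ by at most $1+\kappa$. Up to an arbitrarily small error, the shortfall is therefore at most $(2^{-N}+1-y_0)(1+\kappa)^N(1-y_0)$. This is below $\kappa(1-y_0)$ if $((1+\kappa)/2)^N<\kappa$ and $y_0$ is close enough to $1$.

\appendix
\section{Proofs}

\noindent\textbf{Proof of Proposition \ref{prop-gain}}

\smallskip

(i) Some terminal history has positive probability and leads to $a'$. Let $\nu_0$ be R's belief there, and pick $\bar\omega$ with $d(\bar\omega)>0$. By accessibility there are full-support $\nu_1',\ldots,\nu_n'$ that take R so close to $\delta_{\bar\omega}$ that $a$ is chosen. At step $i$, use a binary experiment whose first signal has probability proportional to $\nu_i'(\omega)/\nu_{i-1}(\omega)$ in state $\omega$, and stop if the other signal occurs. The first signal induces the Bayesian posterior $\nu_i'$ and has positive probability in every state. Appending these steps therefore strictly raises the probability of $a$.

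(ii) Suppose that $D$ is weakly Bayes plausible. The set $\{\nu:d\cdot\nu\ge0\}$ is convex and excludes $\mu_0$, so every experiment has a biased posterior outside it. Hence $V_D<1$, and S gains by (i).

If $D$ is not weakly Bayes plausible, there are $\mu_0\in Conv\{\nu_1',\ldots,\nu_K'\}$ and, by separation, a vector $d$ with $d\cdot\mu_0<0<d\cdot D(\mu_0,\nu_j')$ for all $j$. This defines a 2-action environment with $V_D=1$, so S does not gain. Note that this direction does not use accessibility.

(iii) By the proof of (ii), it remains to show that accessibility is necessary. Suppose it fails for $\nu_0$, $\omega$ and $\epsilon$. By continuity, $\nu_n(\omega)\le1-\epsilon$ also holds along all finite sequences of Bayesian posteriors that need not have full support. Take the prior $\nu_0$, and let R choose $a$ if and only if $\nu(\omega)\ge1-\epsilon/2$. In this 2-action environment every strategy has payoff $0$.\hfill\qed

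\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-value}}

\smallskip

Write $h=h_\alpha$. This function is increasing and convex, and $h(0)=0$. It satisfies
\begin{equation}\label{eq-ode}
\kappa y(1-y)h'(y)=h(y)-h(\alpha y).
\end{equation}
Indeed, equality of the coefficients of $y^n$ means $\kappa(nc_n-(n-1)c_{n-1})=(1-\alpha^n)c_n$, which is the recursion in (\ref{eq-h}). The key step is the following lemma, which holds for any number of states.

\begin{lemma}\label{lemma-super}
For every strategy and every state $\omega$, the process $h(1-\nu_n(\omega))$ is a supermartingale under $\PP_\omega$. Consequently, for every $s\in(0,1)$,
\begin{equation}\label{eq-ville}
\PP_\omega(\nu_T(\omega)\le s)\le\frac{h(1-\mu_0(\omega))}{h(1-s)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=1-\nu(\omega)$ at the current belief, let $x_j=1-\nu_j'(\omega)$, and set $F(x)=(1-x)h(\alpha y+\kappa x)$ for $x\in[0,1]$. By (\ref{eq-true}), the expected next value of the process is $\sum_j\pi_jF(x_j)/(1-y)$. Since $\sum_j\pi_jx_j=y$ and $F(y)=(1-y)h(y)$, it suffices to show that
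$$G(x):=F(x)-F(y)-F'(y)(x-y)\le0\quad\text{on }[0,1].$$

By (\ref{eq-ode}), $F(y)-yF'(y)=h(\alpha y)=F(0)$. Thus $G(0)=G(y)=G'(y)=0$, and two applications of Rolle's theorem give $\xi\in(0,y)$ with $G''(\xi)=0$.

Put $w=\alpha y+\kappa x$ and $m=\alpha y+\kappa\in(\kappa,1)$. Then
$$\kappa F(x)=(m-w)h(w)=mw+\sum_{n\ge2}c_n(m-\rho_n)w^n.$$
Let $n_0\ge2$ be the last index with $\rho_{n_0}<m$. The sign of $G''(x)$ is the sign of
$$\sum_{n\ge2}n(n-1)c_n(m-\rho_n)w^{n-n_0}.$$
The coefficients are positive for $n\le n_0$, nonpositive for $n>n_0$, and eventually negative. So this sum is strictly decreasing in $w$. It follows that $G$ is convex on $[0,\xi]$ and concave on $[\xi,1]$.

Concavity and $G(y)=G'(y)=0$ give $G\le0$ on $[\xi,1]$. Convexity, $G(0)=0$ and $G(\xi)\le0$ give $G\le0$ on $[0,\xi]$. Finally, (\ref{eq-ville}) follows from Markov's inequality.
\end{proof}

Applying (\ref{eq-ville}) with $\omega=\omega_0$ and $s=1-t$ gives the upper bound on $W_\alpha$.

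For the lower bound, fix $\epsilon\in(0,1/2]$ with $t+\epsilon<1$, and let $y_n=1-\nu_n(\omega_0)$. The bad-news test sends a bad signal with probability $\epsilon$ in state $\omega_0$, and never sends it in other states. The bad signal takes $y$ to $\alpha y$. Silence takes $y$ to $y+\Delta$, where
$$\Delta=\frac{\kappa\epsilon y(1-y)}{1-\epsilon(1-y)}\le\min\{2\kappa\epsilon y,\epsilon\},\qquad(1-\epsilon)\Delta=\kappa\epsilon y(1-y)-\epsilon y\Delta.$$
Repeat the test until the first time $\tau$ with $y_\tau\ge t$. In states other than $\omega_0$ each step adds at least $\kappa\epsilon y_0(1-t)$, so $\tau$ is bounded.

In state $\omega_0$, let $y^+$ be the belief after one step from $y<t$. Using the convexity of $h$ and (\ref{eq-ode}),
\begin{align*}
\EE_{\omega_0}[y^+]-y&=-\kappa\epsilon y+(1-\epsilon)\Delta\le-\kappa\epsilon y^2,\\
\EE_{\omega_0}[h(y^+)]-h(y)&\ge h'(y)\big[(1-\epsilon)\Delta-\kappa\epsilon y(1-y)\big]=-\epsilon y\Delta h'(y)\ge-2\kappa\epsilon^2y^2h'(t).
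\end{align*}
The first line gives $\EE_{\omega_0}\sum_{n<\tau}y_n^2<\infty$, so $y_n\to0$ almost surely on $\{\tau=\infty\}$. The two lines together show that $h(y_n)-2\epsilon h'(t)y_n$, stopped at $\tau$, is a bounded submartingale. Since $y_\tau\le t+\epsilon$, bounded convergence gives
$$h(y_0)-2\epsilon h'(t)y_0\le\PP_{\omega_0}(\tau<\infty)\,h(t+\epsilon).$$
Truncate the strategy after $N$ periods, let $N\to\infty$, and then let $\epsilon\to0$. This proves the lower bound. Since $W_\alpha<1$, Proposition \ref{prop-gain}(i) shows that the value is not attained.\hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-first-best}}

\smallskip

We first identify moves that S can make without any risk.

\begin{lemma}\label{lemma-sure}
Let $\nu,\nu^*\in\Delta^o(\Omega)$. There is a strategy that moves R from $\nu$ to $\nu^*$ with probability one in every state at which $\nu^*(\omega)/\nu(\omega)$ is maximal.
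\end{lemma}

\begin{proof}
Let $\nu_i=\nu+\frac iN(\nu^*-\nu)$ and $\nu_i'=\nu_{i-1}+\frac1{\kappa N}(\nu^*-\nu)$. Take $N$ so large that $\nu'_1,\ldots,\nu'_N$ are full-support beliefs. Then $D_\alpha(\nu_{i-1},\nu_i')=\nu_i$. With $r=\nu^*(\omega)/\nu(\omega)$,
$$\frac{\nu_i'(\omega)}{\nu_{i-1}(\omega)}=1+\frac1{\kappa N}\cdot\frac{r-1}{1+\frac{i-1}N(r-1)},$$
which is increasing in $r$. At step $i$, use a binary experiment whose first signal has probability proportional to this ratio, scaled to have maximum one. That signal induces $\nu_i'$, and it occurs for sure in the states where $r$ is maximal.
\end{proof}

For a belief $\nu$, write $U^+(\nu)=\sum_{d(\omega)>0}\nu(\omega)d(\omega)$. Suppose that after some history R holds $\nu$, and that $C$ contains every unfavorable state in which this history has positive probability. If
\begin{equation}\label{eq-finish}
\sum_{\omega\in C}\nu(\omega)|d(\omega)|<U^+(\nu),
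\end{equation}
then S can go on to induce $a$ for sure. To see this, obtain $\nu^*$ from $\nu$ by multiplying the unfavorable states outside $C$ by a small factor and normalizing. Then $d\cdot\nu^*>0$, and Lemma \ref{lemma-sure} applies in every state that is still possible.

(i) Let $\omega$ attain $M$, and let $\ell(\nu)=U^+(\nu)-|d(\omega)|\nu(\omega)$. This function is linear, and $\ell(\mu_0)<0$. If $\ell(\nu)<0$, then every experiment has a Bayesian posterior with $\ell(\nu_j')<0$. This forces $\nu_j'(\omega)>0$, so the signal has positive probability in state $\omega$. It also gives $\ell(D_\alpha(\nu,\nu_j'))<0$. By induction, with positive probability $d\cdot\nu_T\le\ell(\nu_T)<0$.

(ii) Reveal the state, so that R holds $\alpha\mu_0+\kappa\delta_\omega$. If $\omega$ is not unfavorable, (\ref{eq-finish}) holds with $C=\emptyset$. Otherwise it holds with $C=\{\omega\}$ as soon as $\alpha M+\kappa|d(\omega)|<\alpha U^+$, which is true for $\alpha$ close to $1$.

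(iii) Let $C_0$ be the set of unfavorable states. Given the current belief $\nu_n$ and set $C_n$, consider the vectors $s\in[0,1]^{C_n}$ that satisfy
$$\sum_{\omega\in C_n}\nu_n(\omega)\big(s(\omega)-\tfrac12\big)=0,\qquad\sum_{\omega\in C_n}\nu_n(\omega)|d(\omega)|\big(s(\omega)-\tfrac12\big)=0.$$
They form a nonempty polytope. Choose an extreme point, which has at most two coordinates in $(0,1)$, and set $s=1/2$ outside $C_n$. Run the binary experiment whose two signals have probabilities $s(\omega)$ and $1-s(\omega)$.

R assigns probability $1/2$ to each signal. By symmetry it is enough to consider the first. After it,
$$\nu_{n+1}(\omega)=\nu_n(\omega)(\alpha+2\kappa s(\omega)),$$
and we set $C_{n+1}=\{\omega\in C_n:s(\omega)>0\}$. Beliefs outside $C_n$ do not change, so $U^+(\nu_n)=U^+$ for all $n$.

Let $L_n$ and $M_n$ be the sum and the maximum of $\nu_n(\omega)|d(\omega)|$ over $C_n$, both zero if $C_n$ is empty. Let $\theta=(1+\kappa)/2=2^{-\gamma}$. Then
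$$M_{n+1}\le2\theta M_n,\qquad L_{n+1}\le\alpha\big(\tfrac12L_n+2M_n\big)+\kappa L_n=\theta L_n+2\alpha M_n.$$
Since $L_0=U^-$, $M_0=M$ and $\theta>1/2$, it follows that
$$L_n\le\theta^nU^-+2\alpha M\theta^{n-1}(2^n-1)<\theta^n(U^-+4\cdot2^nM).$$
Take $n=\lfloor\log_2(U^-/M)\rfloor$. Then $2^nM\le U^-$ and $\theta^n\le2(M/U^-)^\gamma$, so
$$L_n<10M^\gamma(U^-)^{1-\gamma}\le U^+.$$
Thus (\ref{eq-finish}) holds with $C=C_n$ after every history of length $n$.\hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-linear}}

\smallskip

Write $g=g_\alpha$, $k=1/\kappa>1$ and $o(y)=y/(1-y)$. Consider a signal that has positive probability in state $0$, and let $z\in[0,\infty)$ be the ratio of its probability in state $1$ to its probability in state $0$. With $b=\kappa y(1-y)$ and $m=1+y(z-1)$, this signal moves R from $y$ to a belief $Y$ given by
\begin{equation}\label{eq-move}
Y=y+\frac{b(z-1)}m,\qquad\frac{o(Y)}{o(y)}=\frac{\alpha m+\kappa z}{\alpha m+\kappa},\qquad\frac1m=1-k\,\frac{Y-y}{1-y}.
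\end{equation}
We will also use
\begin{equation}\label{eq-sigma}
\sigma:=y+b(z-1)-Y=\frac{by(z-1)^2}m\ge0,\qquad z(Y-y)-b(z-1)=\frac\sigma{o(y)}.
\end{equation}

\medskip
\noindent\underline{Lower bound.} Repeat the bad-news test until the first bad signal, or for $N$ periods, and let $N\to\infty$. Silence has $z=1/(1-\epsilon)$. By (\ref{eq-move}) it raises $\ln o(y)$ by $\kappa\epsilon(1+O(\epsilon))$, uniformly in $y$. So in state $1$ the belief tends to $1$.

In state $0$ the time $\tau$ of the bad signal is geometric, and the final belief is $\alpha y_{\tau-1}$. As $\epsilon\to0$, $\exp(-\epsilon\tau)$ converges in distribution to a uniform variable $s$ on $[0,1]$, and $o(y_{\tau-1})$ converges in distribution to $o(y_0)s^{-\kappa}$. The expected final belief therefore tends to $g(y_0)$. For $\alpha=y_0=1/2$ we have $g(y_0)=\frac12\int_0^1ds/(1+\sqrt s)=1-\ln2$.

\medskip
\noindent\underline{An auxiliary function.} The integrand $f(y,s)$ in the definition of $g$ is increasing and concave in $y$, and hence so is $g$. Moreover $\kappa y(1-y)f_y=-sf_s$, so integration by parts gives $bg'(y)=g(y)-\alpha y$.

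Since $b\,(o^k)'=o^k$, it follows that $(y-g(y))/o(y)^k$ has derivative $-o(y)^{1-k}$. This ratio tends to $0$ as $y\to1$, and so
$$g(y)=y-o(y)^k\int_y^1o(s)^{1-k}ds.$$
Let $c=o(y_0)^{1-k}$, and define
$$e(y)=\int_y^1\min\{o(s)^{1-k},c\}\,ds,\qquad\tilde g(y)=y-o(y)^ke(y).$$
Then $e$ is convex and continuously differentiable, with $0\le e(y)\le c(1-y)$ and $0\le-e'(y)\le o(y)^{1-k}$. Also, $\tilde g=g$ on $[y_0,1)$.

\begin{lemma}\label{lemma-linear}
Suppose that $y_0\le1/2$. Then $\tilde g'\ge0$. Moreover, for all $y\in(0,1)$ and $z\ge0$, the number $Q=\tilde g(y)+b(z-1)\tilde g'(y)$ satisfies
$$\text{(A)}\quad Y-z\,o(y)^ke(Y)\le Q,\qquad\qquad\text{(B)}\quad\tilde g(Y)\le Q.$$
\end{lemma}

\begin{proof}
Write $o=o(y)$. On $(0,y_0)$ we have $e'=-c$, and differentiation gives
$$\tilde g''-\frac{2k}{1-y}\tilde g'=-e(y)\,o^k\,\frac{k(k-1)(1-2y)}{y^2(1-y)^2}-\frac{2k}{1-y}\big(1-c\,o^{k-1}\big)\le0.$$
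On $[y_0,1)$ the function $\tilde g=g$ is increasing and concave. Hence $(1-y)^{2k}\tilde g'(y)$ is nonincreasing on all of $(0,1)$, and $\tilde g'\ge0$.

To prove (A), note that $Q=y+b(z-1)-z\,o^ke(y)-b(z-1)o^ke'(y)$. By the convexity of $e$ and (\ref{eq-sigma}),
$$Q-\big[Y-z\,o^ke(Y)\big]\ge\sigma+o^ke'(y)\big[z(Y-y)-b(z-1)\big]=\sigma\big(1+o^{k-1}e'(y)\big)\ge0.$$
For (B) there are three cases.

\emph{Case 1: $z\ge1$.} For $s\in[y,Y]$, the monotonicity just proved and Bernoulli's inequality give
$$\tilde g'(s)\le\tilde g'(y)\Big(1-\frac{s-y}{1-y}\Big)^{-2k}\le\tilde g'(y)\Big(1-k\,\frac{s-y}{1-y}\Big)^{-2}.$$
The last bracket is at least $1/m>0$ by (\ref{eq-move}). Integrating over $[y,Y]$ yields $\tilde g(Y)-\tilde g(y)\le\tilde g'(y)\,m(Y-y)=\tilde g'(y)\,b(z-1)$.

\emph{Case 2: $z<1$ and $y\le1/2$.} Here $m\ge(1+z)/2$, and the ratio $o(Y)/o(y)$ in (\ref{eq-move}) is increasing in $m$. With $w=(1-z)/(1+z)$,
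$$\frac{o(Y)}{o(y)}\ge\frac{1-\kappa w}{1+\kappa w}\ge\Big(\frac{1-w}{1+w}\Big)^{\kappa}=z^\kappa.$$
The second inequality holds because $\ln\frac{1-w}{1+w}$ is concave on $[0,1)$ and vanishes at $0$. Thus $o(Y)^k\ge z\,o^k$, and (B) follows from (A).

\emph{Case 3: $z<1$ and $y>1/2$.} If $Y\ge y_0$, then $g(Y)\le g(y)+g'(y)(Y-y)\le Q$ by concavity and (\ref{eq-sigma}). So suppose that $Y<y_0$. For $s\in[y_0,y]$ define
$$\psi(s)=\Big(\frac1{s-Y}+\frac k{1-s}\Big)^{-1},\qquad q(s)=g(s)-g'(s)\psi(s).$$
Since $\alpha s\le\alpha y\le Y<s$, some likelihood ratio in $[0,1)$ moves R from $s$ to $Y$. By (\ref{eq-move}), $q(s)$ is the value of $Q$ for that move. We have $\psi>0$ and $\psi'\le\psi^2/(s-Y)^2\le1$, so $q'=g'(1-\psi')-g''\psi\ge0$. Therefore $Q=q(y)\ge q(y_0)\ge\tilde g(Y)$, where the last step is Case 2 applied at $y_0$.
\end{proof}

\noindent\underline{Upper bound.} Fix a strategy. On histories that have positive probability in state $0$, let $r_n$ be the sender's odds of state $1$. Thus $r_0=o(y_0)$, and each signal multiplies $r_n$ by its likelihood ratio $z$. Since $y_0\EE_1[1-y_T]\ge(1-y_0)\EE_0[r_T(1-y_T)]$, the payoff of S is at most
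\begin{equation}\label{eq-payoff}
y_0+(1-y_0)\EE_0[y_T-r_T(1-y_T)].
\end{equation}
Define
$$\lambda(y,r)=\min\Big\{1,\frac r{c\,o(y)^k}\Big\},\qquad H(y,r)=y-\lambda(y,r)\,o(y)^ke(y).$$
Then $H(y,r)\ge y-re(y)/c\ge y-r(1-y)$, and $H(y_0,r_0)=g(y_0)$. By (\ref{eq-payoff}), it remains to show that $H(y_n,r_n)$ is a supermartingale under $\PP_0$.

Write $\lambda=\lambda(y,r)$, so that $H(y,r)=(1-\lambda)y+\lambda\tilde g(y)$. We have $\lambda(Y,rz)\ge\lambda\min\{1,z\,o(y)^k/o(Y)^k\}$. Using Lemma \ref{lemma-linear} and then (\ref{eq-sigma}),
\begin{align*}
H(Y,rz)&\le(1-\lambda)Y+\lambda\max\big\{\tilde g(Y),\,Y-z\,o(y)^ke(Y)\big\}\\
&\le(1-\lambda)Y+\lambda Q\\
&\le H(y,r)+b(z-1)\big[1-\lambda+\lambda\tilde g'(y)\big].
\end{align*}
The last bracket is nonnegative, and $\EE_0[z]\le1$ for every experiment. This proves the supermartingale property.\hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-limit}}

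\smallskip

\noindent\underline{Upper bound.} For $0<y<t<1$ and any $N$,
$$\frac{h_\alpha(y)}{h_\alpha(t)}\le\frac{\sum_{n<N}c_n}{c_Nt^N}+\Big(\frac yt\Big)^N.$$
As $\alpha\to1$ each $\rho_n$ tends to $0$, so the first term vanishes. Since $N$ is arbitrary, $h_\alpha(y)/h_\alpha(t)\to0$.

By (\ref{eq-ville}), for each $s<\mu_0(\omega)$ the probability $\PP_\omega(\nu_T(\omega)\le s)$ therefore tends to $0$, uniformly over strategies. Payoffs are bounded, so the limit superior of the best payoff in state $\omega$ is at most $\phi_\omega(s)$. Now let $s\uparrow\mu_0(\omega)$.

\medskip
\noindent\underline{Lower bound.} For each $\omega$ fix a target $\nu^\omega\in\Delta^o(\Omega)$ with $\nu^\omega(\omega)>\mu_0(\omega)$. It suffices to reach $\nu^\omega$ in state $\omega$ with probability tending to one.

First reveal the state, so that R holds $\nu=\alpha\mu_0+\kappa\delta_\omega$, and let $f=\nu^\omega-\nu$. Since $\nu\to\mu_0$, there is $\ell\in(0,1)$ such that, for all $\alpha$ close to $1$, we have $f(\omega)\ge\ell$ and $\nu+sf\in\Delta^o(\Omega)$ for all $s\in[-2\ell,1+\ell]$. Let $N=\lceil1/(\kappa\ell)\rceil$ and $\eta=1/(\kappa N)\in[\ell/2,\ell]$.

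When R holds $\nu+\frac iNf$, use the experiment whose Bayesian posteriors are $\nu+(\frac iN\pm\eta)f$, each with probability $1/2$ according to R. This moves the index $i$ to $i\pm1$. Start at $i=0$, and stop when $i=N$ or $i=-\lfloor\ell N\rfloor$.

By (\ref{eq-true}), in state $\omega$ the index rises with probability at least $\frac12(1+\ell^2/2)$. So the walk stops almost surely, and $\zeta^i$ is a supermartingale for $\zeta=(2-\ell^2)/(2+\ell^2)<1$. The probability of stopping at the lower end is therefore at most $\zeta^{\lfloor\ell N\rfloor}$, which tends to $0$ as $\alpha\to1$. At the upper end R holds $\nu^\omega$. Truncating the walk after sufficiently many periods gives a finite strategy at an arbitrarily small loss.\hfill\qed

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-coins}}

\smallskip

The strategy has three phases. In the first, S learns the coins one at a time. Experiment $i$ reports coin $i$ if the first $i-1$ coins agree with the earlier signals, and reports a fair random bit otherwise. By induction, R's belief remains the product of $\mu_0$ and a distribution over strings that gives equal weight to all strings consistent with the signals. Each signal has probability $1/2$ according to R, and it multiplies the weight of each consistent string by $1+\kappa$. After $m$ rounds the signals spell out the true string $w$, and R gives it probability $\theta^m$, where $\theta=(1+\kappa)/2<1$.

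In the second phase, one experiment reports $\omega$ if the string is $w$, and reports an independent draw from $\mu_0$ otherwise. S now knows the state $(\omega,w)$. This experiment leaves R's belief unchanged outside $\Omega\times\{w\}$. Hence R's new belief $\nu$ has $\nu(\omega,w)\le\theta^m$, and its marginal $\bar\nu$ on $\Omega$ is within $\theta^m$ of $\mu_0$ in each coordinate.

For the third phase, let $c(\omega')=\nu^\omega(\omega')/\bar\nu(\omega')$ and $\bar c=\max_{\omega'}c(\omega')$. Define $\nu^*$ by multiplying $\nu$ by
\begin{itemize}
\item $c(\omega')$ at every state $(\omega',w')$ with $\omega'\ne\omega$;
\item $\bar c$ at $(\omega,w)$;
\item a constant $c'$ at every state $(\omega,w')$ with $w'\neq w$, chosen so that the marginal of $\nu^*$ on $\Omega$ is $\nu^\omega$.
\end{itemize}
As $m$ grows, $\bar c$ stays bounded and $\nu(\omega,w)\to0$. So for large $m$ we have $0<c'\le c(\omega)\le\bar c$. Then $\nu^*$ has full support, and $\nu^*/\nu$ is maximal at the true state. Lemma \ref{lemma-sure} moves R to $\nu^*$ with probability one.\hfill\qed

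\end{document}
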